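\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0pt}{-3ex plus -1ex minus -0.2ex}{-2mm}{\normalfont\bfseries}}
\makeatother
\newcommand{\kk}{\Bbbk}
\newcommand{\A}{\mathsf a}
\newcommand{\Z}{\mathbb Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\BB}{\mathbf B}
\newcommand{\ot}{\otimes}
\newcommand{\pa}{\partial}
\newcommand{\Exp}{\mathfrak{Exp}}
\newcommand{\Deform}{\mathfrak{Deform}}
\newcommand{\Res}{\mathrm{Bar}}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\REnd}{REnd}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
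\DeclareMathOperator{\DGAlg}{DGAlg}

\title{On Lifting Commutative Algebras to Hochschild Cochains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Bezrukavnikov and Ginzburg attached to an infinite order deformation of an algebra $\A$ a dg-algebra morphism from a polynomial algebra to $\operatorname{RHom}_{\A\text{-bimod}}(\A,\A)$. We show that their morphism is determined by the first order deformation, and that it is the restriction of a canonical morphism defined on the free graded-commutative algebra on all of Hochschild cohomology. Our main result says that one cannot go further. In characteristic zero, a finitely generated connected graded-commutative algebra $R$ has the property that every homomorphism $R\to\HH^\bullet(\A)$, for every $\A$, lifts to Hochschild cochains if and only if $R$ is free. We also show that the Hochschild cochain algebra of $\kk[t]/(t^3)$ is not quasi-isomorphic to any commutative dg-algebra.
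\end{abstract}

\section{Main results}

\subsection{}
We work over a field $\kk$ of characteristic zero. Algebras are associative and unital, and $\Sym V$ is the free graded-commutative algebra on $V$. Let $\DGAlg$ be the category of dg-algebras with quasi-isomorphisms inverted.

For an algebra $\A$, write $C(\A)$ for the Hochschild cochain complex with the cup product. It is a model for $\operatorname{RHom}_{\A\text{-bimod}}(\A,\A)$, and its cohomology $\HH^\bullet(\A)$ is graded-commutative \cite{G1}. Let $R$ be a graded algebra, regarded as a dg-algebra with zero differential. A \emph{lift} of a graded homomorphism $R\to\HH^\bullet(\A)$ is a morphism $R\to C(\A)$ in $\DGAlg$ that induces it.

First order deformations of $\A$ with a finite dimensional tangent space $T$ are classified by linear maps $\beta:T\to\HH^2(\A)$, see \cite{G2,BG}. Such a map extends to a homomorphism $\mathsf{deform}:\Sym(T[-2])\to\HH^\bullet(\A)$. Our starting point is the main theorem of \cite{BG}.

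\begin{theorem}[Bezrukavnikov--Ginzburg]\label{bg}
An extension $A$ of the first order deformation to a formal deformation over $\kk[[T]]$ determines a lift $\Deform_A$ of $\mathsf{deform}$.
\end{theorem}

Three questions arise. What part does the extension $A$ play? When $\mathsf{deform}$ kills an ideal, does the induced map on the quotient have a lift? Is $C(\A)$ quasi-isomorphic to a commutative dg-algebra? We answer all three.

\subsection{}
The extension plays no part.

\begin{theorem}\label{exp}
{\sf (i)} For any algebra $\A$ there is a canonical morphism $\Exp:\Sym(\HH^\bullet(\A))\to C(\A)$ in $\DGAlg$ that induces the cup product on cohomology. Thus any graded linear map $\beta:V\to\HH^\bullet(\A)$ gives a canonical lift $\Exp_\beta:=\Exp\circ\Sym(\beta)$ of the homomorphism $\Sym V\to\HH^\bullet(\A)$.

{\sf (ii)} In the setting of Theorem \ref{bg} one has $\Deform_A=\Exp_\beta$. In particular, $\Deform_A$ depends only on the first order deformation.
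\end{theorem}

The morphism $\Exp$ is given by symmetrized iterates of Gerstenhaber's circle product, see \eqref{tau}. Part (ii) therefore supplies the link between $\Deform_A$ and brace operations that was left open in \cite[\S1.2]{BG}.

The mere existence of a lift for polynomial algebras is not new. It follows from the fact that homotopy Gerstenhaber algebras are strongly homotopy commutative, pointed out by Kadeishvili and made explicit by Franz \cite{Fr}; this gives lifts depending on an ordered basis. Formula \eqref{tau} is a form of the pre-Lie exponential, for which see \cite{DSV}. Infinite order deformations are now understood in terms of morphisms of $E_2$-algebras \cite[\S5.3]{Lu}. Here, as in \cite{BG}, only the associative structure is considered.

\subsection{}
Our main result determines the exact scope of statements of this kind.

\begin{theorem}[Lifting criterion]\label{main}
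Let $R=\bigoplus_{i\ge0}R^i$ be a finitely generated graded-commutative algebra with $R^0=\kk$. The following are equivalent.

{\sf (i)} $R$ is a free graded-commutative algebra.

{\sf (ii)} For every algebra $\A$, every graded homomorphism $R\to\HH^\bullet(\A)$ has a lift.

{\sf (iii)} The same holds for every finitely generated algebra $\A$.
\end{theorem}

The content is the implication (iii)$\Rightarrow$(i). Complete intersections are the delicate case. If $R$ is the quotient of a free algebra by a regular sequence of even elements, then any homomorphism from $R$ to the cohomology of a \emph{commutative} dg-algebra lifts, because the Koszul complex resolves $R$. Any obstruction for such an $R$ must therefore detect the noncommutativity of $C(\A)$. This already occurs in a three-dimensional algebra.

\begin{theorem}\label{cubic}
Let $\A=\kk[t]/(t^3)$, and let $x\in\HH^2(\A)$ be the class of the deformation $t^3=\varepsilon t$. Then $x^2=0$, but the homomorphism $\kk[x]/(x^2)\to\HH^\bullet(\A)$ has no lift. Consequently, $C(\A)$ is not quasi-isomorphic to any commutative dg-algebra.
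\end{theorem}

The closest negative results known to us are the following. Turchin and Willwacher \cite{TW} proved that the operad map $E_1\to E_2$ is not formal. Alm \cite{Al} showed that the Duflo--Kontsevich isomorphism has no universal $A_\infty$-lift. On the Koszul dual side, Brown, Gilmartin and Zhang \cite{BGZ} found a connected Hopf algebra that is not isomorphic, as an algebra, to an enveloping algebra. These results suggested the form of our obstruction, but they are not used in the proofs. To our knowledge, Theorems \ref{exp}(ii), \ref{main} and \ref{cubic} are new.

\smallskip
\noindent\emph{Remark.} The condition $R^0=\kk$ cannot be dropped: for $R$ concentrated in degree zero every homomorphism lifts, since $\HH^0(\A)$ is a subalgebra of $C(\A)$. We make no claim in positive characteristic.

\section{Generalities}

\subsection{Reminder on twisting cochains.}\label{reminder}
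For a dg-coalgebra $L$ and a dg-algebra $B$, the complex $\Hom(L,B)$ is a dg-algebra under convolution. A \emph{twisting cochain} is a solution $\tau$ of $d\tau+\tau^2=0$ of degree one. For conilpotent $L$, twisting cochains that vanish on $\kk\subset L$ correspond to dg-algebra maps from the cobar construction $\Omega L$ to $B$. When $L$ is the bar coalgebra $T^c(B'[1])$, they are the $A_\infty$-morphisms $B'\to B$. We use two standard facts.

(a) Every morphism in $\DGAlg$ is represented by an $A_\infty$-morphism. An $A_\infty$-endomorphism whose linear term is the identity is invertible. See \cite{Ke}.

(b) A dg-module $M$ over $B\ot B'$ defines a morphism $B'\to\REnd_B(M)$ in $\DGAlg$. This morphism depends only on the quasi-isomorphism class of $M$. See \cite{To}.

Let $\BB=T^c(\A[1])$ be the bar coalgebra of $\A$, with differential $b$ and tautological twisting cochain $\iota:\BB\to\A$. Then $C(\A)$ is $\Hom(\BB,\A)$ with the differential $d+[\iota,-]$. It acts on the bar resolution $\Res=\A\ot\BB\ot\A$ by
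\[
f\cdot\bigl(a_0[a_1|\dots|a_n]a_{n+1}\bigr)=\pm\, a_0[a_1|\dots|a_{n-j}]\,f(a_{n-j+1},\dots,a_n)\,a_{n+1},\qquad f\in C^j(\A).
\]
This action identifies $C(\A)$ with $\REnd_{\A^e}(\A)$, where $\A^e=\A\ot\A^{\rm op}$.

From \S\ref{hyper} on we also use $\Z/2$-graded objects. The Koszul sign rule is then applied to total parity, so a cochain with $n$ arguments has parity $n$ plus its parity as a linear map. Polynomial algebras may have variables of both parities. Formulas involving partial derivatives are displayed for even variables; in general one inserts the Koszul signs.

\subsection{The exponential morphism.}\label{expsec}
Let $\mathfrak g$ be the dg Lie algebra of coderivations of $\BB$, with differential $[b,-]$. The map $X\mapsto\iota X$ identifies $\mathfrak g$ with $C(\A)[1]$. Write $\hat f$ for the coderivation corresponding to a cochain $f$. Define
\[
G:\Sym^c(\mathfrak g)\ot\BB\to\BB,\qquad X_1\cdots X_n\ot z\longmapsto\frac1{n!}\sum_{\sigma\in S_n}\pm X_{\sigma(1)}\cdots X_{\sigma(n)}(z).
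\]
Symmetrization $\Sym^c(\mathfrak g)\to U(\mathfrak g)$ and the action $U(\mathfrak g)\ot\BB\to\BB$ are maps of dg-coalgebras, hence so is $G$. Therefore $\iota G$ solves $d\tau+\tau^2=0$ in $\Hom(\Sym^c(\mathfrak g),\Hom(\BB,\A))$, and it takes the value $\iota$ on $1$. Subtracting this constant term gives a twisting cochain $\tau:\Sym^c(\mathfrak g)\to C(\A)$. In terms of the circle product,
\begin{equation}\label{tau}
\tau(\hat f_1\cdots\hat f_n)=\frac1{n!}\sum_{\sigma\in S_n}\pm\bigl(\cdots(f_{\sigma(1)}\circ f_{\sigma(2)})\circ\cdots\bigr)\circ f_{\sigma(n)}.
\end{equation}

For any complex $V$, the natural map $\Omega\Sym^c(V[1])\to\Sym V$ is a quasi-isomorphism, since symmetric algebras are Koszul. So $\tau$ defines a morphism $\Sym(C(\A))\to C(\A)$ in $\DGAlg$, which is the identity on generators. The functor $\Sym$ preserves quasi-isomorphisms, so it descends to the derived category of vector spaces. There $C(\A)$ is canonically isomorphic to $\HH^\bullet(\A)$. This defines $\Exp$ and proves Theorem \ref{exp}(i).

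By naturality, $\Exp_\beta$ is represented by the restriction of $\tau$ to $\Sym^c(V[1])$, for any choice of cocycles representing $\beta$.

\subsection{Hypersurfaces.}\label{hyper}
Let $D$ be a supercommutative algebra, let $P=D[y_1,\dots,y_n]$, and let $W\in(y_1,\dots,y_n)$ be an even non-zero-divisor. Write
\[
W=\sum_i y_iW_i+\sum_{i,j}y_iy_jW_{ij},\qquad W_i\in D,\quad W_{ij}=W_{ji}\in P.
\]
Let $K=P[e_1,\dots,e_n]$ be the Koszul complex of the $y_i$, and let $s$ be a variable of degree $2$. Put
\[
\delta=\sum_i y_i\frac{\pa}{\pa e_i}+s\sum_i\Bigl(W_i+\sum_jy_jW_{ij}\Bigr)e_i,\qquad\text{so that}\quad\delta^2=sW.
\]
Then $\mathbf T=(P/W)\ot_PK\ot(\kk[s^{\pm1}]/s\kk[s])$, with differential $\delta$, is Tate's free resolution of $D$ over $P/W$, see \cite{Ta}. The operator $s$ on $\mathbf T$ is the Eisenbud operator. Up to sign, it is the action of the Hochschild class of the square-zero extension $P/W^2\to P/W$, see \cite{Ei,AS}.

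Part (ii) of the next lemma is a variant of the Buchweitz--Roberts description of Hochschild cohomology by Clifford algebras \cite{BR}.

\begin{lemma}\label{cliff}
{\sf (i)} If all $y_i$ are even, then $\End_P(K)[s]$, with differential $[\delta,-]$, is a model for $\REnd_{P/W}(D)$.

{\sf (ii)} $\Ext^\bullet_{P/W}(D,D)$ is the cohomology of $D[\xi_1,\dots,\xi_n,s]$ with differential $s\sum_i W_i\,\pa/\pa\xi_i$. Here $\xi_i$ has cohomological degree one and total parity opposite to that of $y_i$. The Yoneda product is induced by the Clifford product $*$ with $[\xi_i,\xi_j]=-2sW_{ij}(0)$, transported to $D[\xi,s]$ by symmetrization.
\end{lemma}

\begin{proof}
The augmentation gives a quasi-isomorphism
\[
\pi:\End_{P/W}(\mathbf T)\to\Hom_{P/W}(\mathbf T,D)=\Hom_P(K,D)[s],
\]
which kills multiples of the $y_i$.

(i) The dg-algebra $\End_P(K)[s]$ acts on $\mathbf T$. Its map to $\Hom_P(K,D)[s]$ is a quasi-isomorphism, as one sees by filtering by powers of $s$.

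(ii) Consider the operators $\xi_i=\pa/\pa e_i-s\sum_jW_{ij}e_j$ on $\mathbf T$. They satisfy $[\delta,\xi_i]=sW_i$ and $[\xi_i,\xi_j]=-2sW_{ij}$. The $D[s]$-span of their symmetrized products is a subcomplex with the stated differential. By triangularity, $\pi$ maps it isomorphically onto $\Hom_P(K,D)[s]$. The composite of two such operators differs from their Clifford product by multiples of the $y_i$, and $\pi$ kills these.
\end{proof}

\subsection{Test algebras.}\label{testsec}
Let $R$ be as in Theorem \ref{main}. Write $R=S/I$, where $S=\Sym V$, the space $V$ is finite dimensional and positively graded, and $I\subset\m^2$ for the augmentation ideal $\m\subset S$. The next proposition turns a lifting problem for Hochschild cochains into a splitting problem for a small dg-algebra. The algebra in its proof is a version of Knörrer's skew group algebra of a double branched cover \cite{Kn}.

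\begin{prop}\label{test}
Suppose that the following data are given.
\begin{itemize}
\item[\sf (a)] A finitely generated supercommutative algebra $D$, an even element $W$ of the ideal $(w)$ in $P=D[w_1,\dots,w_r]$, and a parity preserving homomorphism $X:S\to P$. For each homogeneous $g\in I$ we require $X(g)=v(W)$ for some derivation $v$ of $P$.
\item[\sf (b)] A $\Z/2$-graded dg $D$-algebra $E$, and an odd $\alpha\in(w)\ot_DE$ with $d\alpha+\alpha^2+W=0$.
\item[\sf (c)] A dg-algebra map $\rho:E\to R$ with $\rho(X(g)|_{w=0})=g\bmod I$ for all $g\in S$.
\end{itemize}
If $R$ satisfies condition {\sf (iii)} of Theorem \ref{main}, then there is a $\Z/2$-graded $A_\infty$-morphism $\varphi:R\to E$ with $\rho\varphi=\mathrm{Id}_R$.
\end{prop}

\begin{proof}
Let $B=P\oplus Pu$, where $u$ is odd, supercommutes with $P$, and satisfies $u^2=W$. Let $\A=B\rtimes\Z/2$, the group acting by parity. This is an ordinary finitely generated algebra, and its modules are the $B$-supermodules.

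\emph{The homomorphism.} The odd $P$-linear derivation $\zeta=\pa/\pa u$ of $B$ is a Hochschild $1$-cocycle of the superalgebra $B$, of even total parity. It commutes with the $0$-cocycles $P$. So $P[\zeta]$ maps to the Hochschild cohomology of this superalgebra.

Extend a derivation $v$ of $P$ to a linear map on $B$ by $hu\mapsto v(h)u$. Its coboundary vanishes if either argument lies in $P$, and it sends $(hu,h'u)$ to $\pm v(W)hh'$. Thus $v(W)\zeta^2$ is a coboundary. Since $I$ lives in degrees $\ge2$, the homomorphism $g\mapsto X(g)\zeta^{|g|}$ on $S$ kills $I$ in cohomology.

The cochains $X(g)\zeta^{|g|}$ preserve parity. Parity preserving cochains are the same as $\Z/2$-invariant ordinary Hochschild cochains of $B$, and these extend to $\A$, compatibly with the differential and the cup product. We obtain a graded homomorphism $R\to\HH^\bullet(\A)$.

\emph{Passing to $E$.} Let $\epsilon:B\to D$ be the augmentation that kills $u$ and the $w_j$, and put $B_+=\ker\epsilon$. Since $B$ is free over $D$, the dg-algebra $\REnd_\A(D)$ is represented by the parity preserving part $C'$ of the cochain algebra $\bigoplus_n\Hom_D(B_+^{\ot_Dn},D)$. The canonical morphism $C(\A)\to\REnd_\A(D)$ takes the class of $h\zeta^n$ to that of $\epsilon(h)(\epsilon\zeta)^n$.

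By (b), the element $\alpha'=u+\alpha\in B_+\ot_DE$ satisfies $d\alpha'+\alpha'^2=0$. Hence evaluation of cochains at $(\alpha',\dots,\alpha')$ is a map of $\Z/2$-graded dg-algebras $C'\to E$. It sends $\epsilon\zeta$ to $\pm1$. Replacing $\zeta$ by $-\zeta$ if necessary, we may take the sign to be $+$.

By assumption our homomorphism $R\to\HH^\bullet(\A)$ lifts. By \S\ref{reminder}(a) we get an $A_\infty$-morphism $\varphi':R\to C'\to E$, and by (c) the linear term of $\rho\varphi'$ is the identity. Take $\varphi=\varphi'\circ(\rho\varphi')^{-1}$.
\end{proof}

\section{Proofs}

\subsection{Proof of Theorem \ref{exp}(ii).}
Choose coordinates, so that the base is $\mathcal O=\kk[[t_1,\dots,t_n]]$ and $A=\A[[t]]$. The product on $A$ is $\mu=\mu_0+\sum_i t_i\mu_i+\cdots$.

We recall the construction of \cite[\S3]{BG}. Let $\mathcal R=\mathcal O\ot\Lambda(\theta_1,\dots,\theta_n)$ with $d\theta_i=t_i$. Put $\tilde\A=\mathcal R\ot_{\mathcal O}A$, and let $p:\tilde\A\to\A$ be the natural quasi-isomorphism. The dg-algebra $\mathsf X=(\mathcal R\ot_{\mathcal O}\mathcal R)\ot_{\mathcal O}A$ is an $\tilde\A$-bimodule. It contains the central exterior algebra $\Lambda$ on the elements $\theta_i\ot1-1\ot\theta_i$. Put $\mathsf S=\Sym(T[-2])$, and let $\mathsf K=\Lambda\ot\mathsf S^*$ (graded dual) be the Koszul resolution of $\kk$ over $\Lambda$. Then $\Deform_A$ is the morphism defined, as in \S\ref{reminder}(b), by the $\A^e\ot\mathsf S$-module $p_*(\mathsf X\ot_\Lambda\mathsf K)$.

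\emph{Step 1.} Let $\pi:\tilde\A\to\A\ot\Lambda(\theta)$ be reduction modulo the $t_i$, and put $\nu_1=\sum_i\theta_i\hat\mu_i$. We construct a twisting cochain $\sigma:\BB\to\tilde\A$ with
\begin{equation}\label{sigma}
p\sigma=\iota,\qquad\pi\sigma=\iota\circ\exp(-\nu_1).
\end{equation}
The completed bar construction of $\tilde\A$ over $\mathcal R$ is $\BB[[t]]\ot\Lambda(\theta)$, with differential $\mathsf d=d_{\mathcal R}+\hat\mu$. Give each $t_i$ and $\theta_i$ weight one, and let $\mathsf e$ be the weight operator. For $h=\sum_i\theta_i\,\pa/\pa t_i$ we have
\[
[\mathsf d,h]=\mathsf e+\nu,\qquad\nu=\sum_i\theta_i\,\pa\hat\mu/\pa t_i.
\]
So $\mathsf d$ commutes with $\mathsf e+\nu$. Here $\nu=\sum_{j\ge1}\nu_j$ is an $\mathcal R$-linear coderivation, and $\nu_j$ has weight $j$.

There is a unique $\mathcal R$-linear operator $g=1+g_1+g_2+\cdots$, with $g_j$ of weight $j$, such that $(\mathsf e+\nu)g=g\mathsf e$. It is given by $jg_j=-\sum_{i\ge1}\nu_ig_{j-i}$. The maps $\Delta g$ and $(g\ot g)\Delta$ satisfy one and the same recursion of this type, so $g$ is a coalgebra automorphism. The operator $g^{-1}\mathsf dg$ commutes with $\mathsf e$, so it equals its weight zero part $d_{\mathcal R}+b$. Therefore $\sigma=\iota g|_{\BB}$ is a twisting cochain. Modulo the $t_i$ we have $\nu=\nu_1$, hence $g=\exp(-\nu_1)$. This proves \eqref{sigma}.

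\emph{Step 2.} Sending $t_i\mapsto0$, $\theta_i\ot1\mapsto\theta_i$ and $1\ot\theta_i\mapsto0$ gives a $\Lambda$-linear quasi-isomorphism $\mathsf X\to\A\ot\Lambda$. On the target, $\tilde\A$ acts through $\pi$ on the left and through $p$ on the right.

The twisted tensor product $\A\ot_\iota\BB\ot_\sigma\tilde\A$ is semi-free over $\tilde\A$. It resolves $\A$, since $1\ot1\ot p$ maps it quasi-isomorphically onto $\Res$. Hence
\[
p_*\mathsf X\simeq\A\ot_\iota\BB\ot_{\pi\sigma}(\A\ot\Lambda).
\]
This is $\Res\ot\Lambda$ with the differential twisted by $\pi\sigma-\iota\in C(\A)\ot\Lambda$. Put $L=\Sym^c(T[-1])$, so that $\Lambda=L^*$. By \eqref{sigma}, the element $\pi\sigma-\iota$ is the twisting cochain \eqref{tau} on $L$ for the cocycles $\pm\mu_i$, with a common sign. These cocycles represent $\pm\beta$.

\emph{Step 3.} Let $\Omega=\Omega L$ act on $\Res$ through this twisting cochain. The complex $\Res$ is bounded above, and $L\ot\mathsf S$ is non-negatively graded with finite dimensional components. So Step 2 gives
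\[
p_*(\mathsf X\ot_\Lambda\mathsf K)\simeq\Hom_\Omega(\Omega\ot L\ot\mathsf S,\Res),
\]
where $\Omega\ot L\ot\mathsf S$ is the two-sided twisted tensor product. The maps
\[
\Omega\ot L\ot\mathsf S\longleftarrow\Omega\ot L\ot\Omega\longrightarrow\Omega
\]
are quasi-isomorphisms of $\Omega$-bimodules, each of which is semi-free on the left. Thus $p_*(\mathsf X\ot_\Lambda\mathsf K)\simeq\Res$ as $\A^e\ot\Omega$-modules. The choice of identification with the bimodule $\A$ is immaterial: two choices differ by a central unit, and conjugation by it is trivial on $\End_{\A^e}(\Res)$.

By \S\ref{reminder}(b) we get $\Deform_A=\Exp_{c\beta}$, where the scalar $c\neq0$ absorbs the signs and the normalization of $\mathsf K$. Since $\Deform_A$ induces $\beta$ on $T$, we have $c\beta=\beta$. \qed

\subsection{Proof of Theorem \ref{cubic}.}
Apply Lemma \ref{cliff}(i) with $D=\A$, $P=D[y]$ and
\[
W=(t+y)^3=yU,\qquad U=3t^2+3ty+y^2.
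\]
Then $P/W=\A^e$. So $C(\A)$ is quasi-isomorphic to the algebra $\mathcal E$ of $2\times2$ matrices over $P[s]$, with differential $[\delta,-]$, where $\delta=\left(\begin{smallmatrix}0&y\\ sU&0\end{smallmatrix}\right)$. Up to a sign, which is immaterial, $x$ is the class of the scalar matrix $ts$. The scalars $y$ and $sU$ are coboundaries, so $t^2s$ is a coboundary, and $x^2=0$.

Suppose that a lift exists. The dual of the reduced bar coalgebra of $\kk[x]/(x^2)$ is $\kk[[\xi]]$, the free algebra on one odd variable. So we get a series $\alpha=\sum_{j\ge1}a_j\xi^j$ with $a_j\in\mathcal E^{j+1}$, such that $a_1$ is cohomologous to $ts$ and $(\delta+\alpha)^2=sW$.

Set $s=1$ and $\varepsilon=\xi^2$. Write $\delta+\alpha=\delta'+f\xi$, where $\delta'$ is off-diagonal, $f$ is diagonal, and both have entries in $P[[\varepsilon]]$. Then $\delta'^2+\varepsilon f^2=W$. The upper left entry of this equation is
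\[
\delta'_{12}\delta'_{21}+\varepsilon f_{11}^2=W,\qquad\text{where}\quad\delta'_{12}\equiv y\bmod\varepsilon,\quad f_{11}\equiv t\bmod(y,t^2,\varepsilon).
\]
By Hensel's lemma, $\delta'_{12}$ has a root $y=\varepsilon h$ with $h\in D[[\varepsilon]]$. Substitute this root and divide by $\varepsilon$. We obtain an identity in $D[[\varepsilon]]$,
\[
h\,(3t^2+3t\varepsilon h+\varepsilon^2h^2)=g^2,\qquad g\equiv t\bmod(t^2,\varepsilon).
\]
Let $c$ be the constant term of $h$, and let $t+c'\varepsilon$ be the linear part of $g$. The terms of degree two in $t,\varepsilon$ give $3c=1$, $3c^2=2c'$ and $c^3=c'^2$. Hence $1/27=1/36$, a contradiction.

Finally, suppose that $C(\A)$ were quasi-isomorphic to a commutative dg-algebra. Choose in it a cocycle representing $x$ and a primitive of its square. These define a map from the Koszul complex of $x^2\in\kk[x]$, and hence a lift. \qed

\subsection{Reduction to complete intersections.}
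We turn to Theorem \ref{main}. The implication (i)$\Rightarrow$(ii) is contained in Theorem \ref{exp}(i), and (ii)$\Rightarrow$(iii) is trivial. Write $R=S/I$ as in \S\ref{testsec}. The parity statement in the next lemma is modelled on a theorem of Félix and Halperin \cite{FH}.

\begin{lemma}\label{ci}
If $R$ satisfies {\sf (iii)}, then every homogeneous $F\in I\setminus\m I$ is even and is a non-zero-divisor in $S$.
\end{lemma}

\begin{proof}
Complete $F$ to a minimal homogeneous system of generators $F_1,\dots,F_r$ of $I$. Let $K=S[y_1,\dots,y_r]$, with $dy_j=F_j$, be the Koszul complex. Apply Proposition \ref{test} with
\[
D=S,\qquad W=\sum_jw_jF_j,\qquad E=K,\qquad\alpha=\sum_j\pm w_jy_j,
\]
and with the obvious maps $X$ and $\rho$. Here $w_j$ has the parity of $F_j$, and the signs are chosen so that $d\alpha=-W$; note that $\alpha^2=0$. We get an $A_\infty$-section of $K\to R$. It restricts to the augmentation ideals. Passing to reduced bar constructions, we see that $\Tor^K(\kk,\kk)\to\Tor^R(\kk,\kk)$ is surjective.

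Let $Y$ be the span of the $y_j$. Extend $K$ to a free commutative resolution $\Sym(V\oplus Y\oplus Y')$ of $R$ with decomposable differential, see \cite[\S3]{HS}, \cite[\S7.2]{Av}. Because the differentials are decomposable, the two Tor groups are $\Sym((V\oplus Y)[1])$ and $\Sym((V\oplus Y\oplus Y')[1])$. They are bigraded, with finite dimensional components. Surjectivity therefore forces $Y'=0$. So $K$ resolves $R$.

Let $\bar K$ be the quotient of $K$ by the even variables of $S$. Its cohomology is $\Tor^{\Sym V^{\rm ev}}(R,\kk)$, which is finite dimensional. Let $\theta$ be an odd variable of $S$, and consider the exact sequence
\[
0\to\theta\bar K\to\bar K\to\bar K/\theta\bar K\to0,\qquad\theta\bar K\cong\bar K/\theta\bar K.
\]
Its connecting map is induced by $\sum_j(\pa F_j/\pa\theta)\,\pa/\pa y_j$. Since $F_j\in\m^2$, this operator raises the degree in the remaining odd variables of $S$, so it is nilpotent. Its kernel on cohomology is a quotient of $H(\bar K)$. A nilpotent operator with finite dimensional kernel acts on a finite dimensional space, so $H(\bar K/\theta\bar K)$ is finite dimensional.

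Repeating this for all odd variables of $S$ shows that $\kk[y_1,\dots,y_r]$ is finite dimensional. Hence all $y_j$ are odd and all $F_j$ are even. Even elements of positive degree with acyclic Koszul complex form a regular sequence in any order, by the usual Nakayama argument.
\end{proof}

\subsection{The obstruction.}\label{obstr}
Assume from now on that $I\neq0$. Let $m\ge2$ be the largest integer with $I\subset\m^m$, and let $U\subset\Sym^mV$ be the image of $I$ in $\m^m/\m^{m+1}$. The \emph{rank} of $g\in\Sym^mV$ is the dimension of the span of its first partial derivatives. Below, \emph{homogeneous} refers to the grading of $R$. We make the following assumption, which will be justified in \S\ref{end}.

\begin{itemize}
\item[$(*)$] There is a homogeneous $F\in I$ whose image $f\in U$ is nonzero and has the least rank among nonzero homogeneous elements of $U\ot\bar\kk$. Moreover, $F$ is even and is a non-zero-divisor in $S$.
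\end{itemize}

Choose a graded complement $U'$ to $\kk f$ in $U$, and let $I'\subset I$ be its preimage. Then $I'\supset\m I$ is an ideal and $I=I'\oplus\kk F$.

Take two copies $t=(t_i)$ and $z=(z_i)$ of a homogeneous basis $(x_i)$ of $V$. For $g\in S$ write $g(t+wz)=\sum_{i}w^ig^{[i]}(t,z)$. We identify $g$ with $g^{[0]}=g(t)$.

\begin{lemma}\label{rank}
Suppose that $\sum_ia_i(z)\,\pa_if(t)=g^{[1]}$ for some linear forms $a_i$ and some $g\in U'$. Then $g=0$.
\end{lemma}

\begin{proof}
The hypothesis says that $\pa_\ell g=\pa_{M\ell}f$ for all $\ell\in V^*$, for some $M\in\End V^*$. We may assume that $g$ and $M$ are homogeneous. Put $Z=\{\ell:\pa_\ell f=0\}$. For $\ell\in Z$ and any $\ell'$ we have $\pa_{\ell'}\pa_\ell g=\pm\pa_{M\ell'}\pa_\ell f=0$. Since $m\ge2$, this gives $\pa_\ell g=0$. So $M$ preserves $Z$.

Let $c\in\bar\kk$ be an eigenvalue of $M$ on $V^*/Z$. If $M$ has nonzero degree, then $c=0$. Thus $g-cf$ is homogeneous, and its rank is smaller than that of $f$. By $(*)$ we have $g=cf$, and $g\in U'$ forces $g=0$.
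\end{proof}

Let $Q$ be the quotient of $\kk[t,z]$ by the ideal generated by the following elements:
\begin{itemize}
\item all $g^{[i]}$ with $g\in I'$ and $i\ge0$;
\item all monomials of degree $\ge3$ in $z$;
\item all monomials that involve $z$ and have total polynomial degree $>m$.
\end{itemize}
Grading by the degree in $z$, we have $Q=Q_0\oplus Q_1\oplus Q_2$ with $Q_0=S/I'$. For $i=1,2$, the space $Q_i$ consists of the polynomials of degree $i$ in $z$ and of total degree $\le m$, modulo $\{g^{[i]}:g\in U'\}$. In particular,
\begin{equation}\label{kill}
\m^mQ_1=0,\qquad\m^{m-1}Q_2=0.
\end{equation}
Put $o=\frac13f^{[2]}\in Q_2$. The map $g\mapsto g^{[2]}$ is injective on $\Sym^mV$, because $g^{[2]}(t,t)=\binom m2g(t)$. Hence $o\neq0$. Both $F$ and $o$ are annihilated by the augmentation ideal $\m_Q$ of $Q$.

Let $N$ be the span of the nonempty words of weight $\le3$ in odd letters $\eta_1,\eta_2,\eta_3$, where $\eta_j$ has weight $j$. Multiply words by concatenation, setting words of weight $>3$ equal to zero. Define a $\Z/2$-graded dg $Q$-algebra $E=Q\oplus N$ by $\m_QN=N\m_Q=0$ and
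\begin{equation}\label{E}
d\eta_1=-F,\qquad d\eta_2=-\eta_1^2,\qquad d\eta_3=-\eta_1\eta_2-\eta_2\eta_1-o.
\end{equation}
The Leibniz rule is compatible with the relations, and $d^2=0$, because $F$ and $o$ lie in $\m_Q$ and are annihilated by it. Let $\rho:E\to R$ be the dg-algebra map that kills $N$, $z$ and $F$.

\begin{prop}\label{key}
There is no $\Z/2$-graded $A_\infty$-morphism $\varphi:R\to E$ with $\rho\varphi=\mathrm{Id}_R$.
\end{prop}

\begin{proof}
Suppose that $\varphi$ exists. Put $H=Q/(F)=R\oplus Q_1\oplus Q_2$.

\emph{Step 1: an equation in Hochschild cohomology.} Restrict $\varphi$ to the augmentation ideal $R_+$. This gives a twisting cochain on $T^c(R_+[1])$ with values in $\m_Q\oplus N$. Write it as $\sigma+\sum_\omega k_\omega\,\omega$, where $\sigma$ takes values in $\m_Q$, the sum is over the words $\omega$, and the $k_\omega$ take values in $\kk$. We label the $k_\omega$ by the indices of the letters. The coefficients of $\eta_j$, $\eta_1^2$ and $\eta_1\eta_2$ in the twisting cochain equation, and its component in $Q$, give
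\[
dk_j=0,\qquad dk_{11}=k_2-k_1^2,\qquad dk_{12}=k_3-k_1k_2,\qquad d\sigma+\sigma^2=k_1F+k_3o.
\]
In particular, $[k_3]=[k_1]^3$ in $\prod_n\HH^n(R,\kk)$.

Decompose $\sigma=\sigma_0+\sigma_1+\sigma_2$ by the degree in $z$. Since $\rho\varphi=\mathrm{Id}$, the cochain $\sigma_0$ lifts the tautological twisting cochain of $R$ to $S/I'$. It satisfies $d\sigma_0+\sigma_0^2=k_1F$. Hence $[k_1]=\pm\kappa$, where $\kappa\in\HH^2(R,\kk)$ is the class of the extension
\[
0\to\kk F\to S/I'\to R\to0.
\]
The component of degree one in $z$ says that $\sigma_1$ is a Hochschild cocycle with values in $Q_1$. The component of degree two then gives
\begin{equation}\label{square}
[\sigma_1]^2=\pm\kappa^3\cdot o\qquad\text{in}\quad\prod_n\HH^n(R,H).
\end{equation}

\emph{Step 2: restriction to a hypersurface.} Restrict \eqref{square} along $R_F:=S/(F)\to R$. We have $\HH^\bullet(R_F,H)=\Ext^\bullet_{H\ot R_F}(H,H)$. Since $F$ is a non-zero-divisor, Lemma \ref{cliff}(ii) applies with $D=H$, $y_i=x_i-t_i$ and $W=F(t+y)$. Thus this algebra is the cohomology of $H[\xi,s]$, with
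\[
W_i=\pa_iF(t)\in\m^{m-1},\qquad W_{ij}(0)=\tfrac12\pa_i\pa_jF(t)\in\m^{m-2}.
\]
The class $\kappa$ restricts to the class of the extension $S/\m F\to R_F$. This is the image under $R_F\to\kk$ of the class of $S/(F^2)\to R_F$. Hence $\kappa^3\cdot o$ restricts to $\pm s^3o$. By \eqref{kill}, the differential vanishes on $Q_2[\xi,s]$. So $s^3o$ is a nonzero class.

Only the components of $\sigma_1$ with at most five arguments contribute to \eqref{square} in degree $6$. Their restriction to $R_F$ is represented by an odd cocycle $c\in Q_1[\xi,s]$. It remains to show that $c*c=0$.

\emph{Step 3: the square vanishes.} Let $c^0$ be the part of $c$ that does not depend on $t$. Its coefficients are linear forms in $z$. By \eqref{kill}, the cocycle condition reads
\[
\sum_i\pa_if(t)\,\pa c^0/\pa\xi_i=0\qquad\text{in}\quad Q_1[\xi,s].
\]
Apply Lemma \ref{rank} to the coefficient of each monomial in $\xi$ and $s$. We find that the same identity holds in $\kk[t,z][\xi,s]$. There we may differentiate it with respect to $t_j$, obtaining
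\[
\sum_i\pa_j\pa_if(t)\,\pa c^0/\pa\xi_i=0.
\]
Using \eqref{kill} again, we conclude that for every $j$ the element
\[
\gamma_j=\sum_iW_{ij}(0)\,\pa c/\pa\xi_i
\]
annihilates $Q_1[\xi,s]$. So do its derivatives with respect to the $\xi_i$.

The Clifford square $c*c$ is the sum of the supercommutative square $c^2$ and of terms with at least one contraction. The former is zero because $c$ is odd. Each of the latter is a multiple of a $\xi$-derivative of some $\gamma_j$ (of order $\ge0$) times a $\xi$-derivative of $c$, and so is zero as well. Hence $c*c=0$, contradicting \eqref{square}.
\end{proof}

\subsection{Proposition \ref{key} implies Theorem \ref{main}.}\label{end}
Suppose that $R$ satisfies (iii) and that $I\neq0$.

Condition (iii) is preserved by a finite extension $\kk'/\kk$. Indeed, such an extension is separable. So, for a $\kk'$-algebra $\A$, the inclusion of the $\kk'$-linear Hochschild cochains into $C(\A)$ is a quasi-isomorphism, and a lift over $\kk$ extends $\kk'$-linearly. We may therefore assume that a nonzero homogeneous element $f\in U\ot\bar\kk$ of least rank is defined over $\kk$. A homogeneous $F\in I$ with image $f$ does not lie in $\m I$. By Lemma \ref{ci}, assumption $(*)$ holds.

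We apply Proposition \ref{test} with one even variable $w$ and with
\[
D=Q,\qquad W=wF+w^3o,\qquad X(g)=g(t+wz),\qquad\alpha=w\eta_1+w^2\eta_2+w^3\eta_3.
\]
The algebra $E$ and the map $\rho$ are those of \S\ref{obstr}. Condition (b) is a restatement of \eqref{E}, and (c) is clear.

To check (a), note that the derivation $\sum_iz_i\,\pa/\pa t_i$ sends $g^{[i]}$ to $(i+1)g^{[i+1]}$, preserves the total degree, and raises the degree in $z$. So it descends to $Q$. For $v=\pa/\pa w+\sum_iz_i\,\pa/\pa t_i$ we find in $Q[w]$ that
\[
v(W)=F+wF^{[1]}+w^2F^{[2]}=X(F).
\]
Moreover, $X(I')=0$ by the definition of $Q$. Since $I=I'\oplus\kk F$, condition (a) follows.

Proposition \ref{test} now gives an $A_\infty$-section of $\rho$, which Proposition \ref{key} forbids. Hence $I=0$ and $R$ is free. \qed

\smallskip
\noindent\emph{Remark.} Suppose that $R$ is generated in degree two. Then the homomorphism constructed in Proposition \ref{test} is induced by the map $\mathsf{deform}$ for the family $u^2=W\pm\sum_i\varepsilon_iX(x_i)$, which is a deformation of infinite order. So even under the hypothesis of Theorem \ref{bg}, there is no nonzero homogeneous ideal in $\Sym^{\ge2}(T[-2])$ for which the vanishing of $\mathsf{deform}$ on the ideal guarantees a lift on the quotient.

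{\footnotesize
\begin{thebibliography}{BGZ}
\bibitem[Al]{Al} J. Alm, \emph{Two-colored noncommutative Gerstenhaber formality and infinity Duflo isomorphism}, arXiv:1104.2194.
\bibitem[Av]{Av} L. Avramov, \emph{Infinite free resolutions}, in: Six lectures on commutative algebra, Birkhäuser, 1998.
\bibitem[AS]{AS} L. Avramov, L.-C. Sun, \emph{Cohomology operators defined by a deformation}, J. Algebra 204 (1998).
\bibitem[BG]{BG} R. Bezrukavnikov, V. Ginzburg, \emph{On deformations of associative algebras}, Ann. of Math. 166 (2007); arXiv:math/0503053.
\bibitem[BGZ]{BGZ} K. Brown, P. Gilmartin, J. Zhang, \emph{Connected (graded) Hopf algebras}, Trans. Amer. Math. Soc. 372 (2019).
\bibitem[BR]{BR} R.-O. Buchweitz, C. Roberts, \emph{The multiplicative structure on Hochschild cohomology of a complete intersection}, arXiv:1401.2170.
\bibitem[DSV]{DSV} V. Dotsenko, S. Shadrin, B. Vallette, \emph{Pre-Lie deformation theory}, Mosc. Math. J. 16 (2016).
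\bibitem[Ei]{Ei} D. Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. 260 (1980).
\bibitem[FH]{FH} Y. Félix, S. Halperin, \emph{Formal spaces with finite-dimensional rational homotopy}, Trans. Amer. Math. Soc. 270 (1982).
\bibitem[Fr]{Fr} M. Franz, \emph{Homotopy Gerstenhaber algebras are strongly homotopy commutative}, arXiv:1907.04778.
\bibitem[G1]{G1} M. Gerstenhaber, \emph{The cohomology structure of an associative ring}, Ann. of Math. 78 (1963).
\bibitem[G2]{G2} M. Gerstenhaber, \emph{On the deformation of rings and algebras}, Ann. of Math. 79 (1964).
\bibitem[HS]{HS} S. Halperin, J. Stasheff, \emph{Obstructions to homotopy equivalences}, Adv. Math. 32 (1979).
\bibitem[Ke]{Ke} B. Keller, \emph{Introduction to $A$-infinity algebras and modules}, Homology Homotopy Appl. 3 (2001).
\bibitem[Kn]{Kn} H. Knörrer, \emph{Cohen--Macaulay modules on hypersurface singularities I}, Invent. Math. 88 (1987).
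\bibitem[Lu]{Lu} J. Lurie, \emph{Derived algebraic geometry X: formal moduli problems}, preprint, 2011.
\bibitem[Ta]{Ta} J. Tate, \emph{Homology of Noetherian rings and local rings}, Illinois J. Math. 1 (1957).
\bibitem[To]{To} B. Toën, \emph{The homotopy theory of dg-categories and derived Morita theory}, Invent. Math. 167 (2007).
\bibitem[TW]{TW} V. Turchin, T. Willwacher, \emph{Relative (non-)formality of the little cubes operads and the algebraic Cerf lemma}, arXiv:1409.0163.
\end{thebibliography}}

\end{document}
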